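\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf 1}

\title{Coercivity for Glauber type dynamics\\ by expanding one square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kondratiev, Kuna and Ohlerich proved that the Glauber dynamics of a
continuous particle system satisfies a coercivity inequality with constant
one, at every activity, if $1-e^{-\phi}$ is positive definite for the pair
potential $\phi$. We give a short proof of this theorem in infinite volume,
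including potentials with a negative part. It consists of multiplying out one
square and integrating the resulting terms. No second carr\'e du champ,
commutation relation or auxiliary dynamics is used. The same calculation gives
the coercivity identity for every point process with a Papangelou intensity
and local second moments. As a supplement, we deduce the spectral gap for tail
trivial Gibbs measures without assuming essential self-adjointness.
\end{abstract}

\section{Introduction}

In the Glauber dynamics of a continuous system, particles die at rate one and
are born at a rate which makes a given point process $\mu$ reversible. This
note is about the coercivity inequality
\begin{equation}\label{coer}
\int (LF)^2\,d\mu\ \ge\ c\,\E(F,F)
\end{equation}
for its generator $L$ and Dirichlet form $\E$, which is the usual route to a
spectral gap of size $c$.

For non-negative potentials at small activity, a gap uniform in the volume was
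found by L.~Bertini, N.~Cancrini and F.~Cesi \cite{BCC}. In \cite{KL},
Yu.~Kondratiev and E.~Lytvynov obtained an explicit constant from a coercivity
identity, which they proved by converting the birth integrals into sums over
pairs of particles with weights $e^{\phi}$. In \cite{BCPP}, A.-S.~Boudou,
P.~Caputo, P.~Dai~Pra and G.~Posta derived such identities for general jump
processes from the symmetries of a measure on pairs of commuting moves.

Yu.~Kondratiev, T.~Kuna and N.~Ohlerich \cite{KKO} discovered that
\eqref{coer} holds with $c=1$ at all activities when $1-e^{-\phi}$ is positive
definite. This is their main result, Theorem~4.4 in the numbering of the arXiv
version of March 2011, which we use throughout. Their proof goes through a
pointwise formula for the second carr\'e du champ. Far-reaching consequences
for repulsive potentials were recently drawn in \cite{G2}.

The simplest earlier proof known to us is the one given by A.~G\"obel,
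M.~Jenssen, M.~Michelen, M.~Pappik, W.~Perkins and L.~Schiller \cite{G1} for a
finite ground set. They write the left side of \eqref{coer} as $-\E(F,LF)$ and
commute a difference operator with $L$ by a product rule. This produces a
family of generators with one pinned particle, and each of them is integrated
by parts against its own pinned measure. Chan Yoon Jun \cite{Jun} develops the
commutation approach in the continuum for non-negative potentials.

In Section~\ref{sec:states} we fix the notation. In Section~\ref{sec:id} we
prove the coercivity identity by starting from its other end, the squared
second difference of $F$. A second difference can be written in two ways. We
multiply one by the other and find that the resulting terms integrate directly
to those of $(LF)^2$, up to the two remaining terms of the identity. Compared
with \cite{G1,Jun}, this removes the product rule, the commutator and the
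pinned measures and generators. It also removes the need to give a meaning to
$\E(F,LF)$ in infinite volume, where $LF$ is in general neither bounded nor
local. Compared with \cite{KL}, nothing is divided by a Boltzmann factor and no
terms have to be regrouped.

The ingredients are classical. That the squared second difference is the term
to discard is the idea of \cite{KL,BCPP,KKO}, and in technique we are closest
to \cite{KL,BCPP}. Products of two differences with exchanged indices are
familiar from the isometry for the Skorohod integral \cite{Last}. Second
moments of compensated sums are computed from the Papangelou intensity in
\cite{BMP,Tor}. What we contribute is the reduction of the proof to the single
finite identity \eqref{square}.

In Section~\ref{sec:gibbs} we deduce the theorem of \cite{KKO}, with a direct
proof of its superstability assertion. That theorem concerns cylinder
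functions, and \cite{KKO} leaves open the essential self-adjointness which
would turn it into a spectral gap for potentials with a negative part. The
last subsection, which is not needed for the rest, bypasses this question for
tail trivial measures.

\section{Point processes and dynamics}\label{sec:states}

\subsection{Papangelou intensities}

Let $\Gamma$ be the space of locally finite counting measures on $\R^d$. We
write $\ga\pm x$ for $\ga\pm\delta_x$ and count points with multiplicity. The
sum over ordered pairs of different particles,
\[
\sum_{(x,y)}:=\sum_{x\in\ga}\ \sum_{y\in\ga-x},
\]
is unchanged when $x$ and $y$ are exchanged.

Let $\mu$ be a probability measure on $\Gamma$, with expectation $\Ex$, such
that $\Ex\,\ga(\La)^2<\infty$ for all bounded Borel sets $\La$. We assume that
$\mu$ has a Papangelou intensity $r\ge0$. This means that
\begin{equation}\label{gnz}
\Ex\sum_{x\in\ga}H(x,\ga)=\Ex\int r(x,\ga)\,H(x,\ga+x)\,dx
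\end{equation}
for all measurable $H\ge0$. Applying this first in $y$ and then in $x$ gives
\begin{equation}\label{gnz2}
\Ex\sum_{(x,y)}H(x,y,\ga)
=\Ex\iint r(x,\ga)\,r(y,\ga+x)\,H(x,y,\ga+x+y)\,dx\,dy .
\end{equation}
Both formulas extend to signed $H$, with absolutely convergent integrals, if
the left side is finite for $|H|$. They show that $r(x,\ga)$ and
$r(x,\ga)r(y,\ga+x)$ are locally integrable in the space variables for
$\mu$-a.e.\ $\ga$. Hence so is
\[
K_\ga(x,y):=r(x,\ga)\,r(y,\ga)-r(x,\ga)\,r(y,\ga+x).
\]

\subsection{The generator}

Let $\F$ be the set of bounded measurable $F:\Gamma\to\R$ which depend only on
the restriction of $\ga$ to some bounded Borel set $\La=\La_F$. It contains
the cylinder functions of \cite{KKO}. With the signs used there, put
\[
D_x^-F(\ga):=F(\ga-x)-F(\ga),\qquad D_x^+F(\ga):=F(\ga)-F(\ga+x).
\]
Both vanish for $x\notin\La$, and $D_x^-F(\ga+x)=D_x^+F(\ga)$. The generator
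is $L=L^--L^+$, where
\[
L^-F(\ga):=\sum_{x\in\ga}D_x^-F(\ga),\qquad
L^+F(\ga):=\int r(x,\ga)\,D_x^+F(\ga)\,dx ,
\]
and the Dirichlet form is
\[
\E(F,G):=\Ex\sum_{x\in\ga}D_x^-F\,D_x^-G=\Ex\int r(x,\ga)\,D_x^+F\,D_x^+G\,dx .
\]
If $|G(\ga)|\le C(1+\ga(\La))$, then \eqref{gnz} gives
\begin{equation}\label{ibp}
\Ex\sum_{x\in\ga}D_x^-F(\ga)\,G(\ga-x)=\Ex\,[\,G\,L^+F\,].
\end{equation}
In particular $\E(F,G)=-\Ex[G\,LF]$ for $F,G\in\F$. So if $L$ maps cylinder
functions into $L^2(\mu)$, then $\E$ is closable on them, and the generator of
its closure is the Friedrichs extension of $L$.

\section{Coercivity identity for point processes}\label{sec:id}

\subsection{Expansion of one square}

The following is the identity of \cite[Theorem~3.2]{KKO}.

\begin{theorem}\label{thm:id}
For all $F\in\F$,
\begin{equation}\label{id}
\begin{split}
\Ex\,(LF)^2={}&\E(F,F)+\Ex\sum_{(x,y)}(D_x^-D_y^-F)^2\\
&+\Ex\iint K_\ga(x,y)\,D_x^+F(\ga)\,D_y^+F(\ga)\,dx\,dy .
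\end{split}
\end{equation}
Both sides are finite if $L^+F\in L^2(\mu)$, and both are $+\infty$ otherwise.
\end{theorem}

\begin{proof}
The second difference has the two expressions
\[
D_x^-D_y^-F(\ga)=D_x^-F(\ga-y)-D_x^-F(\ga)=D_y^-F(\ga-x)-D_y^-F(\ga).
\]
Multiply them and sum over $(x,y)$. The two mixed products have the same sum,
so
\begin{equation}\label{square}
\begin{split}
\sum_{(x,y)}(D_x^-D_y^-F)^2={}&(L^-F)^2-\sum_{x\in\ga}(D_x^-F)^2
-2\sum_{x\in\ga}D_x^-F(\ga)\,L^-F(\ga-x)\\
&+\sum_{(x,y)}D_x^-F(\ga-y)\,D_y^-F(\ga-x).
\end{split}
\end{equation}
Each term is bounded by a constant times $\ga(\La)^2$, even with absolute
values inside the sums. Take expectations, using \eqref{ibp} with $G=L^-F$ for
the third term on the right and \eqref{gnz2} for the fourth:
\[
\Ex\sum_{(x,y)}(D_x^-D_y^-F)^2+\E(F,F)
=\Ex\big[(L^-F)^2-2\,L^-F\,L^+F+Q\big],
\]
where $Q:=\iint r(x,\ga)r(y,\ga+x)\,D_x^+F\,D_y^+F\,dx\,dy$. The three terms
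in the bracket are integrable, and their sum is $(LF)^2-\big((L^+F)^2-Q\big)$.
Since $(L^+F)^2-Q$ is the double integral in \eqref{id}, the proof is
complete.
\end{proof}

\subsection{A criterion for coercivity}

The general criterion \cite[Theorem~3.3]{KKO} can be read off from \eqref{id}.

\begin{corollary}\label{cor:crit}
Let $c>0$. Suppose that for $\mu$-a.e.\ $\ga$ and all
$\psi\in C_0^\infty(\R^d)$,
\[
\iint K_\ga(x,y)\psi(x)\psi(y)\,dx\,dy+(1-c)\int r(x,\ga)\psi(x)^2\,dx\ge0 .
\]
Then \eqref{coer} holds for all $F\in\F$.
\end{corollary}

\begin{proof}
By mollification and dominated convergence, the hypothesis extends to bounded
measurable $\psi$ of bounded support. Take $\psi(x)=D_x^+F(\ga)$, integrate
over $\ga$, and drop the sum of squares in \eqref{id}.
\end{proof}

\section{Coercivity for Gibbs measures}\label{sec:gibbs}

\subsection{Gibbs measures}

Let $z>0$ and let $\phi:\R^d\to(-\infty,\infty]$ be even and measurable. A
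Gibbs measure is a point process with Papangelou intensity
\[
r(x,\ga)=z\exp\Big(-\sum_{y\in\ga}\phi(x-y)\Big),
\]
where $r(x,\ga):=0$ unless the sum converges absolutely. In either case
$r(y,\ga+x)=e^{-\phi(x-y)}r(y,\ga)$, and therefore
\begin{equation}\label{K}
K_\ga(x,y)=r(x,\ga)\,r(y,\ga)\,\big(1-e^{-\phi(x-y)}\big).
\end{equation}

A function is \emph{regular} (R) if it is bounded below and, for large $|x|$,
its modulus is at most $\varphi(|x|)$ for a positive decreasing $\varphi$ with
$\int^\infty t^{d-1}\varphi(t)\,dt<\infty$. The potential is
\emph{superstable} (SS) if there are $A>0$ and $B\ge0$ such that, for all
finite $\ga$,
\[
\sum_{\{x,y\}\subset\ga}\phi(x-y)\ge
\sum_{k\in\Z^d}\big(A\,\ga(\Delta_k)^2-B\,\ga(\Delta_k)\big),
\qquad \Delta_k:=k+[-\tfrac12,\tfrac12)^d .
\]
A \emph{Ruelle bound} for $\mu$ says that its correlation functions satisfy
$\rho^{(n)}\le\xi^n$ for some $\xi$ and all $n$. It implies that all local
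moments are finite and, on expanding the product, that
\begin{equation}\label{RB}
\Ex\prod_{y\in\ga}(1+g(y))\le\exp\Big(\xi\int g\,dx\Big)\qquad(g\ge0).
\end{equation}
Under (SS) and (R), Gibbs measures with a Ruelle bound exist for every $z$
\cite{Ru}. This fact is not used in the proofs.

\subsection{The special class of potentials}

Let $f:\R^d\to\R$ be even, continuous and positive definite. By Bochner's
theorem, $|f|\le f(0)$ and
\begin{equation}\label{pd}
\iint f(x-y)\,\sigma(dx)\,\sigma(dy)\ge0
\end{equation}
for every finite signed measure $\sigma$. The normalization $f(0)\le1$ below
is part of the definition of positive definiteness in \cite{KKO}.

\begin{theorem}[{\cite[Theorem~4.4]{KKO}}]\label{thm:main}
Let $f$ be as above, with $f(0)\le1$, and let $f$ be {\rm(R)}. Put
$\phi:=-\ln(1-f)$, so that $1-e^{-\phi}=f$ is positive definite.
\begin{enumerate}
\item[\rm(a)] Let $z>0$ be arbitrary and let $\mu$ be a Gibbs measure for
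$\phi$ and $z$ with a Ruelle bound. Then for all $F\in\F$,
\[
\E(F,F)\le\Ex\,(LF)^2<\infty .
\]
\item[\rm(b)] The potential $\phi$ is {\rm(R)}. Unless $f\equiv0$, it is
{\rm(SS)}.
\end{enumerate}
\end{theorem}

The exception in (b) is implicit in \cite{KKO} and is necessary, because the
zero potential is not superstable.

\begin{proof}
(a) By \eqref{K}, the double integral in \eqref{id} is the left side of
\eqref{pd} for $\sigma(dx)=r(x,\ga)D_x^+F(\ga)\,dx$. It is therefore
non-negative, which proves the inequality. For finiteness, note that $f$ is
integrable and
\begin{equation}\label{rbound}
r(x,\ga)^2\le z^2\prod_{y\in\ga}\big(1+3|f(x-y)|\big).
\end{equation}
By \eqref{RB}, $\sup_x\Ex\,r(x,\ga)^2<\infty$, and so $L^+F\in L^2(\mu)$.

(b) We have $\phi\ge-\ln2$ everywhere, and $|\phi|\le2|f|$ where
$|f|\le\frac12$. This gives (R). Next,
\[
-\ln(1-t)\ge t+t^2/4\qquad(-1\le t\le1),
\]
because the difference vanishes at $0$ and its derivative $t(1+t)/(2(1-t))$
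has the sign of $t$. Let $\ga$ have $n$ points. Adding the diagonal terms and
using \eqref{pd} with $\sigma=\ga$, we get
\[
2\sum_{\{x,y\}\subset\ga}\phi(x-y)\ge\frac14\sum_{x,y\in\ga}f(x-y)^2-\frac54\,n .
\]
If $f\not\equiv0$, then $f(0)>0$, and $f\ge f(0)/2$ on $[-1/m,1/m]^d$ for some
integer $m$. Cut each $\Delta_k$ into $m^d$ cubes of side $1/m$ and keep only
pairs in the same small cube. By the Cauchy--Schwarz inequality, $\Delta_k$
contains at least $m^{-d}\ga(\Delta_k)^2$ such ordered pairs. Thus (SS) holds
with $A=f(0)^2/(32m^d)$ and $B=5/8$.
\end{proof}

\begin{remark}
The separate perturbation result \cite[Theorem~4.5]{KKO} is not claimed here.
It treats $\phi_1+\phi$, with $\phi$ as above, and its constant involves the
density. Its proof replaces $r(y,\ga)$ by its mean in an estimate for fixed
$\ga$, a step we cannot justify. If $r\le M$, for instance with $M=z$ when
$\phi_1+\phi\ge0$, then \eqref{K}, Young's inequality and
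Corollary~\ref{cor:crit} give \eqref{coer} with
$c=1-M\int e^{-\phi}|1-e^{-\phi_1}|\,dx$.
\end{remark}

\subsection{From coercivity to the spectral gap}

Theorem~\ref{thm:id} requires no continuity of $F$ or $r$, so it applies to
truncated measures, whose generators are bounded. This allows a passage
through finite volume, the setting of \cite{BCC,BCPP}. Let
$\mathcal T:=\bigcap_\La\sigma(\ga|_{\La^c})$ be the tail $\sigma$-field.

\begin{theorem}\label{thm:gap}
Let $\mu$ be as in Theorem~\ref{thm:main}{\rm(a)}. Then for all $F\in\F$,
\[
\Ex\big(F-\Ex[F\mid\mathcal T]\big)^2\le\E(F,F).
\]
If $\mu$ is trivial on $\mathcal T$, the generator of the closure of $\E$ has
a spectral gap of at least $1$.
\end{theorem}

\begin{proof}
Fix a ball $\La$. Let $\nu$ be the conditional law of $\zeta:=\ga|_\La$ given
$\eta:=\ga|_{\La^c}$. Test \eqref{gnz} with
$\one_\La(x)h(x,\zeta)g(\eta)$, where $h$ runs through the indicators of a
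countable generating $\pi$-system. This shows that, for a.e.\ $\eta$, the
measure $\nu$ has Papangelou intensity $\one_\La(x)r(x,\eta+\zeta)$. By
\eqref{rbound} and \eqref{RB}, also $\int_\La r(x,\eta)\,dx<\infty$ for a.e.\
$\eta$. Fix such an $\eta$ and write $|\zeta|:=\zeta(\La)$.

For large $n$, let $\nu_n$ be $\nu$ conditioned on $|\zeta|\le n$, with
expectation $\Ex_n$ and Dirichlet form $\E_n$. Its Papangelou intensity is
\[
r_n(x,\zeta)=\one_\La(x)\,\one_{\{|\zeta|<n\}}\,r(x,\eta+\zeta)
\le2^n\,\one_\La(x)\,r(x,\eta).
\]
By \eqref{gnz},
\[
\E_n(G,G)\le2\,\Ex_n\Big[G^2\Big(|\zeta|+\int r_n(x,\zeta)\,dx\Big)\Big]
\le C\,\Ex_nG^2 .
\]
So $\E_n$ is the form of a bounded operator $T\ge0$ on $L^2(\nu_n)$, and $-T$
is the Glauber generator of $\nu_n$ on bounded functions. The kernel
$K_\zeta(x,y)$ of $\nu_n$ is $r_n(x,\zeta)r_n(y,\zeta)f(x-y)$ if
$|\zeta|\le n-2$, and $r_n(x,\zeta)r_n(y,\zeta)$ otherwise. Both are positive
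definite. Theorem~\ref{thm:id} and the density of bounded functions give
$T^2\ge T$, so $T$ has no spectrum in $(0,1)$.

If $TG=0$, then almost surely $G(\zeta)=G(\zeta-x)$ for all $x\in\zeta$. By
\eqref{gnz}, removing a point from a $\nu_n$-typical configuration does not
lead into a given null set. Induction on $|\zeta|$ thus shows that $G$ is
almost surely constant. Consequently
$\operatorname{Var}_{\nu_n}(G)\le\E_n(G,G)$ for all $G\in L^2(\nu_n)$.

Take $G(\zeta)=F(\eta+\zeta)$, let $n\to\infty$ and integrate over $\eta$.
This yields
\[
\Ex\big(F-\Ex[F\mid\ga|_{\La^c}]\big)^2\le\E(F,F).
\]
Backward martingale convergence as $\La\uparrow\R^d$ proves the first claim.
For tail trivial $\mu$ it reads $\operatorname{Var}_\mu(F)\le\E(F,F)$, and
this inequality extends to the closure of the form.
\end{proof}

\end{document}
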